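\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Thit}{\mathrm{T}_{\mathrm{hit}}^{Q}}
\newcommand{\Tmix}{\mathrm{T}_{\mathrm{mix}}^{Q}}

\begin{document}

\title{A short proof of the hitting time bound for coalescing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be the time it takes for coalescing copies of a finite reversible Markov chain to merge into one. Answering a question of Aldous and Fill, Oliveira showed that $\E[C]$ is bounded by a universal constant times the largest expected hitting time. We give a short proof, based on one Lyapunov function for the dual voter model. It shows that $\E[C]$ is at most the largest commute time, so the constant may be taken to be $2$. A truncation of the same function removes the mixing time term from Oliveira's bound on the time needed to reach $k$ clusters.
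\end{abstract}

\section{Introduction}

Let $Q$ generate an irreducible, reversible, continuous-time Markov chain on a finite set $\bV$, with $|\bV|\geq 2$ and stationary distribution $\pi$. Place walkers at sites $x^{(n)}=(x(1),\dots,x(n))\in\bV^n$. They move independently according to $Q$, and walkers that meet travel together from then on. Write $C_k$ for the first time when at most $k$ clusters are left, and $C\equiv C_1$. We will compare these times with the largest hitting time and the largest commute time,
\[
\Thit\equiv\max_{x,y\in\bV}\E_x[H_y]
\qquad\text{and}\qquad
\kappa\equiv\max_{x,y\in\bV}\bigl(\E_x[H_y]+\E_y[H_x]\bigr)\leq 2\,\Thit ,
\]
where $H_y$ is the first time a single walker is at $y$.

The complete graph with unit rates shows what to expect. There $\Thit=1$, and $j$ clusters become $j-1$ at rate $j(j-1)$. Starting with every site occupied, we get $\E[C]=(1-1/|\bV|)\,\Thit$. Aldous and Fill asked whether any graph can be much slower.

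\begin{problem}[{\cite[Chapter 14, Open Problem 13]{AF}}]
Is $\E[C]\leq K\,\Thit$ for random walk on every finite connected graph, with $K$ a universal constant?
\end{problem}

Oliveira \cite[Theorem 1.1]{O} showed that the answer is yes, for all reversible chains and all initial conditions. His proof uses a spectral estimate for the probability that a stationary walker avoids a moving target. To apply it, he compares the system with one in which some collisions are ignored, waits for a fraction of the walkers to become stationary, and then removes dyadic groups of walkers in successive epochs. Oliveira and Peres \cite{OP} found a short proof of the moving target estimate in discrete time. Their proof of the coalescence bound keeps the rest of this scheme, as does the extension to dynamic graphs in \cite{SS}.

The proof below needs none of these steps, and it gives a small explicit constant.

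\begin{theorem}\label{thm:main}
For every $Q$ as above, every $n\geq 1$ and every $x^{(n)}\in\bV^n$,
\[
\E_{x^{(n)}}[C]\leq\kappa\leq 2\,\Thit .
\]
\end{theorem}

Oliveira also bounded $\E_{x^{(n)}}[C_k]$ by a constant times $\Thit/k+\Tmix$, where $\Tmix$ is the mixing time \cite[Theorem 1.2]{O}. Our method shows that the second term can be dropped.

\begin{theorem}\label{thm:Ck}
In the same setting, for all integers $k\geq 1$,
\[
\E_{x^{(n)}}[C_k]\leq\frac{768\,\kappa}{k}\leq \frac{1536\,\Thit}{k}.
\]
\end{theorem}

For chains with symmetric rates, related bounds on the decay of the particle density appear in the work of Hermon, Li, Yao and Zhang \cite{HLYZ}.

\subsection{Application to the voter model}\label{sec:voter}

In the voter model, each site $x$ copies the opinion of each other site $y$ at rate $q(x,y)$, the jump rate of the chain from $x$ to $y$. Consensus is slowest when all initial opinions are distinct. In that case the consensus time has the law of $C$ with every site initially occupied, by the duality recalled in Section \ref{sec:processes}. Theorem \ref{thm:main} therefore has the following consequence.

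\begin{corollary}
From any initial opinions, the expected consensus time of the voter model is at most $\kappa$.
\end{corollary}

In \cite{O}, duality carries a bound from the walkers to the voters. We will use it in the opposite direction.

\subsection{Main proof ideas}\label{sec:ideas}

Start the voter model with opinion $v$ at each site $v$. For $A\subset\bV$, let $A_t$ be the set of sites whose opinion at time $t$ belongs to $A$. This is a Markov chain on $2^{\bV}$, and we call its generator $\sL$. Everything rests on the next Lemma.

\begin{lemma}[Drift Lemma; proven in Section \ref{sec:proofdrift}]\label{lem:drift}
There is a function $\Psi:2^{\bV}\to[0,\infty)$ such that, for all nonempty $A\subset\bV$,
\[
\Psi(A)\leq 2\kappa\,(1-\pi(A))
\qquad\text{and}\qquad
\sL\Psi(A)\leq-2\,(1-\pi(A)).
\]
\end{lemma}

For each opinion, evaluate $\Psi$ on the set of sites that do \emph{not} hold it, and add up the results. The sum is nonnegative, it is at most $2\kappa$ initially, and its drift is at most $-2$ until consensus. This gives Theorem \ref{thm:main}.

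To guess $\Psi$, return to the complete graph. There the martingale $\pi(A_t)$ is close to the Wright--Fisher diffusion, whose generator $a(1-a)\,d^2/da^2$ sends $-a\ln a$ to $-(1-a)$. On other graphs this function is not enough, because $\pi(A_t)$ moves slowly when $A_t$ has a small boundary. We add a correction built from the Green operator of $Q$. To first order, the correction has drift exactly $-2(1-\pi(A))$, whatever the shape of $A$. Its second-order error is absorbed, jump by jump, by the concavity of $-2\kappa\,a\ln a$.

Several of these ingredients are borrowed. The function $-a\ln a$ and the sum over opinions come from the fixation time formulas of population genetics \cite{KO,Lit}. The martingale $\pi(A_t)$ was used to bound consensus times by edge connectivity in \cite[Chapter 14]{AF}, and by conductance, through a concave potential, in \cite{BGKM}. Chen, Choi and Cox \cite{CCC} compare it with the Wright--Fisher diffusion under mixing assumptions. For two walkers, potentials built from hitting times appear in \cite{CTW} and \cite[Chapter 14, Proposition 5]{AF}. Correcting a test function by solving a Poisson equation is a standard device in homogenization. What we add is the particular function $\Psi$ and the inequality in Claim \ref{claim:tangent}.

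\subsection{Organization}

Sections \ref{sec:prelim} and \ref{sec:processes} set up standard material on commute times and duality. Section \ref{sec:proofs} deduces the Theorems from drift estimates, which are proven in Section \ref{sec:drift}. Section \ref{sec:final} contains some remarks. A reader who wants only Theorem \ref{thm:main} may skip Sections \ref{sec:proofCk} and \ref{sec:prooftrunc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

For $f,g:\bV\to\mathbb{R}$, set $\pi(f)\equiv\sum_x\pi(x)f(x)$ and $\langle f,g\rangle\equiv\pi(fg)$. The positive and negative parts of $f$ are $f^+$ and $f^-$. The indicator of $A\subset\bV$ is $\one_A$. For nonempty $A$,
\[
f_A\equiv\frac{\one_A}{\pi(A)}
\]
is the density of $\pi(\cdot\mid A)$ with respect to $\pi$. We abbreviate $f_{\{x\}}$ to $f_x$. Two sets are \emph{nested} if one contains the other.

\subsection{Markov chain basics}

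We use the sign convention of \cite{O}:
\[
Qf(x)=\sum_{y\neq x}q(x,y)\,(f(x)-f(y)).
\]
By reversibility, $Q$ is self-adjoint and positive semidefinite for $\langle\cdot,\cdot\rangle$. By irreducibility, its kernel consists of the constants. The \emph{Green operator} $G$ is the linear map that vanishes on constants and inverts $Q$ on their orthogonal complement. It is also self-adjoint and positive semidefinite, and
\[
QGf=GQf=f-\pi(f).
\]
Thus $\|f\|\equiv\langle f,Gf\rangle^{1/2}$ is a seminorm that vanishes on constants. It is the only (semi)norm used in this paper. Commute times enter through the following form of a classical identity.

\begin{proposition}\label{prop:commute}
If $\pi(f)=0$, then $\|f\|^2\leq\kappa\,\pi(f^+)^2$.
\end{proposition}

\begin{proof}
Let $h_y(x)\equiv\E_x[H_y]$. Conditioning on the first jump gives $Qh_y(x)=1$ for $x\neq y$. Since $\pi(Qh_y)=0$, this forces $Qh_y=1-f_y$. Hence $f_x-f_y=Q(h_y-h_x)$, and
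\[
\|f_x-f_y\|^2=\langle f_x-f_y,\,h_y-h_x\rangle=h_y(x)+h_x(y)\leq\kappa .
\]
Now let $f\neq0$ have mean zero, and put $m\equiv\pi(f^+)=\pi(f^-)$. Then
\[
f=\sum_{x,y}\frac{\pi(x)f^+(x)\,\pi(y)f^-(y)}{m}\,(f_x-f_y).
\]
The coefficients are nonnegative and add up to $m$, so $\|f\|\leq m\sqrt{\kappa}$.
\end{proof}

\section{Processes with multiple walkers and voters}\label{sec:processes}

\subsection{Coalescing random walks and their dual}

We recall the usual graphical construction \cite[Chapter 14]{AF}. For $x\neq y$, let $\theta_{xy}:\bV\to\bV$ send $x$ to $y$ and fix all other sites. Give each $\theta_{xy}$ an independent Poisson clock of rate $q(x,y)$. If $\theta_1,\dots,\theta_m$ are the maps whose clocks ring during $[0,t]$, in chronological order, define
\[
\phi_t\equiv\theta_m\circ\dots\circ\theta_1
\qquad\text{and}\qquad
\eta_t\equiv\theta_1\circ\dots\circ\theta_m .
\]
The paths $t\mapsto\phi_t(x(i))$, $1\leq i\leq n$, are coalescing random walks started from $x^{(n)}$. The process $\eta_t$ is the voter model started with opinion $v$ at each site $v$, because replacing $\eta$ by $\eta\circ\theta_{xy}$ makes $x$ copy the opinion of $y$.

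Given $m$, the maps $\theta_1,\dots,\theta_m$ are i.i.d. So $\phi_t$ and $\eta_t$ have the same law for each fixed $t$. Writing $N_t\equiv|\eta_t(\bV)|$ for the number of surviving opinions, we obtain
\begin{equation}\label{eq:duality}
\PP_{x^{(n)}}(C_k>t)\leq\PP(|\phi_t(\bV)|>k)=\PP(N_t>k),
\end{equation}
with equality when every site is initially occupied.

\subsection{Sets of voters}

For $A\subset\bV$, the process $A_t\equiv\eta_t^{-1}(A)$ is a Markov chain started from $A$, with generator
\[
\sL F(A)=\sum_{x\neq y}q(x,y)\,\bigl(F(\theta_{xy}^{-1}(A))-F(A)\bigr).
\]
The states $\emptyset$ and $\bV$ are absorbing. The set $\theta_{xy}^{-1}(A)$ agrees with $A$ outside $x$, and it contains $x$ exactly when $y\in A$. In particular, \emph{every jump is between nested sets}. Moreover, if $F(B)=c+\langle\one_B,g\rangle$ for a constant $c$ and a function $g$, then
\begin{equation}\label{eq:affine}
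\sL F(A)=\sum_{x\neq y}q(x,y)\,\pi(x)g(x)\,(\one_A(y)-\one_A(x))
=-\langle Q\one_A,g\rangle=-\langle\one_A,Qg\rangle .
\end{equation}
The case $g=1$ shows that $\pi(A_t)$ is a martingale.

\section{Proofs of the main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

For $v\in\bV$, let $A^v_t\equiv\eta_t^{-1}(\bV\setminus\{v\})$. The complements of these sets partition $\bV$, so
\[
\sum_{v\in\bV}\bigl(1-\pi(A^v_t)\bigr)=1 .
\]
If $N_t>1$, every $A^v_t$ is nonempty, and Lemma \ref{lem:drift} gives $\sum_v\sL\Psi(A^v_t)\leq-2$. If $N_t=1$, every $A^v_t$ is $\emptyset$ or $\bV$, and this sum is zero. The Lemma also gives $\sum_v\Psi(A^v_0)\leq2\kappa$. Applying Dynkin's formula to each finite chain $A^v$, we find
\[
0\leq\E\Bigl[\sum_v\Psi(A^v_t)\Bigr]\leq2\kappa-2\int_0^t\PP(N_s>1)\,ds .
\]
Let $t\to\infty$ and use \eqref{eq:duality}:
\[
\E_{x^{(n)}}[C]\leq\int_0^\infty\PP(N_s>1)\,ds\leq\kappa .
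\]
This proves the Theorem.\qed

\subsection{Proof of Theorem \ref{thm:Ck}}\label{sec:proofCk}

We use a version of the Drift Lemma for small sets.

\begin{lemma}[Proven in Section \ref{sec:prooftrunc}]\label{lem:trunc}
For each $0<\varepsilon\leq1/2$ there is a function $\Psi_\varepsilon:2^{\bV}\to[0,6\kappa\varepsilon]$ such that $\sL\Psi_\varepsilon(A)\leq-1$ whenever $0<\pi(A)\leq\varepsilon$.
\end{lemma}

Since $C_k\leq C$, Theorem \ref{thm:main} covers $k<16$. Assume $k\geq16$, and set $\varepsilon\equiv8/k$ and $t\equiv48\kappa\varepsilon$.

Given $A\subset\bV$, let $\sigma$ be the first time $s\geq0$ with $\pi(A_s)\notin(0,\varepsilon]$. Lemma \ref{lem:trunc} and Dynkin's formula give $\E[\sigma]\leq6\kappa\varepsilon$. If $A_t\neq\emptyset$, then either $\sigma>t$ or the nonnegative martingale $\pi(A_s)$ exceeds $\varepsilon$ at some time. By Markov's inequality and Doob's maximal inequality,
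\[
\PP(A_t\neq\emptyset)\leq\frac18+\frac{\pi(A)}{\varepsilon}.
\]
Now choose $A$ at random, independently of the clocks, by including each site independently with probability $1/k$. Averaging the last bound gives $\PP(A_t\neq\emptyset)\leq1/4$.

On the other hand, $A_t\neq\emptyset$ exactly when $A$ meets $\eta_t(\bV)$. On the event $\{N_t>k\}$, the conditional probability of this given $\eta_t$ is at least $1-(1-1/k)^k\geq1/2$. Therefore $\PP(N_t>k)\leq1/2$.

By \eqref{eq:duality}, $\PP_{x^{(n)}}(C_k>t)\leq1/2$ for every initial condition. The Markov property then gives $\PP_{x^{(n)}}(C_k>jt)\leq2^{-j}$ for all integers $j\geq0$. Hence $\E_{x^{(n)}}[C_k]\leq2t=768\,\kappa/k$.\qed

\section{On the Drift Lemma}\label{sec:drift}

Throughout this section, $A$ and $B$ are subsets of $\bV$ with $A\neq\emptyset$, and we write $a\equiv\pi(A)$ and $b\equiv\pi(B)$.

\subsection{Proof of the Drift Lemma}\label{sec:proofdrift}

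Set $\Psi(\emptyset)\equiv0$ and, for $B\neq\emptyset$,
\[
\Psi(B)\equiv b\,\|f_B\|^2-2\kappa\,b\ln b\ \geq0 .
\]
We compare $\Psi$ with its tangent at $A$, which is the following affine function of $\one_B$:
\[
\ell_A(B)\equiv2\langle\one_B,Gf_A\rangle-b\,\|f_A\|^2+2\kappa\,(a-b-b\ln a).
\]

\begin{claim}\label{claim:tangent}
If $A$ and $B$ are nested, then $\Psi(B)\leq\ell_A(B)$. Equality holds when $B=A$.
\end{claim}

\begin{proof}[Proof of the Claim]
For $B=\emptyset$ the inequality reads $0\leq2\kappa a$. For $B\neq\emptyset$, expanding $\|f_B-f_A\|^2$ and using $bf_B=\one_B$ gives
\begin{equation}\label{eq:gap}
\ell_A(B)-\Psi(B)=2\kappa\Bigl(b\ln\frac ba-b+a\Bigr)-b\,\|f_B-f_A\|^2,
\end{equation}
which vanishes when $B=A$. Let $M\equiv\max\{a,b\}$. The second derivative of $s\ln s$ is at least $1/M$ between $a$ and $b$, so Taylor's formula yields
\[
2\kappa\Bigl(b\ln\frac ba-b+a\Bigr)\geq\kappa\,\frac{(b-a)^2}{M}.
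\]
As the sets are nested, the positive and negative parts of $f_B-f_A$ both have $\pi$-integral $|b-a|/M$. Proposition \ref{prop:commute} gives
\[
b\,\|f_B-f_A\|^2\leq b\,\kappa\,\frac{(b-a)^2}{M^2}\leq\kappa\,\frac{(b-a)^2}{M}.
\]
So \eqref{eq:gap} is nonnegative.
\end{proof}

Every set is nested with $\bV$, and $Gf_{\bV}=0$. The Claim thus gives $\Psi(B)\leq\ell_{\bV}(B)=2\kappa(1-b)$, which is the first assertion of the Lemma.

For the second, fix $A$. All jumps from $A$ lead to sets nested with $A$, so the Claim implies $\sL\Psi(A)\leq(\sL\ell_A)(A)$. Also, $\ell_A(B)=2\kappa a+\langle\one_B,g\rangle$, where $g$ is $2Gf_A$ plus a constant. Then $Qg=2(f_A-1)$, and \eqref{eq:affine} gives
\[
\sL\Psi(A)\leq(\sL\ell_A)(A)=-2\,\langle\one_A,f_A-1\rangle=-2\,(1-a).
\]
This proves Lemma \ref{lem:drift} and completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Lemma \ref{lem:trunc}}\label{sec:prooftrunc}

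Define
\[
\Psi_\varepsilon(B)\equiv(\Psi(B)-\lambda b)^+,\qquad\text{where }\lambda\equiv2\kappa\ln(1/\varepsilon)-3\kappa .
\]
Clearly $\Psi_\varepsilon(\emptyset)=0$. For $B\neq\emptyset$, Proposition \ref{prop:commute} shows that $\|f_B-f_A\|^2\leq\kappa$ and $\|f_B\|^2=\|f_B-1\|^2\leq\kappa$. The latter bound gives
\[
\Psi(B)-\lambda b\leq2\kappa\,b\ln(e^2\varepsilon/b)\leq2e\kappa\varepsilon ,
\]
so $\Psi_\varepsilon$ takes values in $[0,6\kappa\varepsilon]$.

Now suppose $a\leq\varepsilon$. For $B\neq\emptyset$, identity \eqref{eq:gap} gives
\begin{align*}
\ell_A(B)&=b\,\|f_B\|^2-b\,\|f_B-f_A\|^2+2\kappa\,(a-b-b\ln a)\\
&\geq-\kappa b-2\kappa b+2\kappa b\ln(1/\varepsilon)=\lambda b .
\end{align*}
Since also $\ell_A(\emptyset)\geq0$, the function $B\mapsto\ell_A(B)-\lambda\pi(B)$ is nonnegative. By Claim \ref{claim:tangent}, it therefore dominates $\Psi_\varepsilon$ on the sets nested with $A$, with equality at $A$. As $\sL$ annihilates $B\mapsto\pi(B)$, we conclude that
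\[
\sL\Psi_\varepsilon(A)\leq(\sL\ell_A)(A)=-2\,(1-a)\leq-1 .
\]
This proves the Lemma.\qed

\section{Final remarks}\label{sec:final}

\begin{itemize}
\item By Theorem \ref{thm:main} and the example of the complete graph, the best constant $K$ in the bound $\E[C]\leq K\,\Thit$ for reversible chains lies between $1$ and $2$. We do not know whether it equals $1$.
\item Reversibility was used only to make $Q$ and $G$ self-adjoint, but it cannot be omitted. On the directed cycle of length $L$ with unit rates, $\kappa=L$. The difference of two walkers there is a symmetric random walk, so antipodal walkers need an expected time of order $L^2$ to meet.
\end{itemize}

\end{document}
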